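\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rhom}[3]{\mathrm{Hom}_{-#1}({#2},{#3})}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\soc}{\mathrm{soc}}

\begin{document}
\title{On dual bimodules and self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dual of a bimodule over two division algebras is a vector space on
either side, and the Erd\H{o}s--Kaplansky theorem computes its left
dimension. The same formula is shown to give the right dimension when the
bimodule has uncountable dimension and the ground field is large in
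comparison with it. The division algebras are arbitrary. It follows that,
over such a field, a counterexample to Faith's conjecture on perfect
self-injective rings can only occur when $J/J^2$ has countable length.
That case is not settled here.
\end{abstract}

\section{Introduction}
A bimodule $M$ is compared with its duals throughout the theory of
Frobenius bimodules, Frobenius extensions and comatrix corings, as
developed by Brzezi\'nski and G\'omez-Torrecillas in \cite{BrzGom:com}.
There $M$ is assumed from the outset to be finitely generated and
projective on one side. Whether self-duality already forces finiteness is
an old problem, even over division rings. It lies behind Faith's
conjecture that a left perfect, right self-injective ring is
quasi-Frobenius (cf.\ \cite{FaiHuy:rep,NicYou:qua}). Indeed, Ara,
Nicholson and Yousif \cite{AraNic:loo} showed how a counterexample would
arise from an infinite dimensional bimodule over a division ring that is
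isomorphic to its dual. The conjecture is still reported as open in
\cite{PenDai:fin}.

Let $A$ and $B$ be division rings and let $M$ be a $(B,A)$-bimodule of
infinite right dimension $\kappa$. By the Erd\H{o}s--Kaplansky theorem
\cite[Ch.~IX]{Jac:lec}, the dual $M^*$ has left $A$-dimension
$|A|^\kappa$. Faith's conjecture, however, depends on the \emph{right}
$B$-dimension of $M^*$, and the two dimensions of a bimodule need not
agree: one may even be finite and the other infinite (cf.\
\cite{Coh:ske}). The closest earlier results are due to Koike
\cite{Koi:sel} and Iovanov \cite{Iov:sem}, following Osofsky
\cite{Oso:gen} and Lawrence \cite{Law:cou}. They get round this difficulty
by counting elements or dimensions over a central subfield, and so they
need the division rings to be small. For instance, Iovanov proves the
conjecture for a semiprimary $k$-algebra $R$ if $\dim_kR/J$ is countable or
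less than $|k|$.

In this paper the right dimension of $M^*$ is computed with no restriction
on the division algebras. If $A$ and $B$ are algebras over a field $k$, if
$\kappa$ is uncountable and if $|k|>2^\kappa$, then
\[
\dim M^*_B=|A|^\kappa .
\]
For regular $\kappa$ it is enough that $|k|>\kappa$. We deduce that Faith's
conjecture holds for every $k$-algebra in which the right length $\kappa$
of $J/J^2$ satisfies $\kappa\neq\aleph_0$ and $2^\kappa<|k|$. This falls
short of the full conjecture. The case $\kappa=\aleph_0$ is left open, and
small ground fields are treated only for algebraic division algebras.
Remark~\ref{rem.summary} lists what remains.

Section~2 contains the dimension formula. Its proof covers $M^*$ by sets of
functionals that are determined by their restrictions to small invariant
subspaces, and then applies a diagonal argument. Section~3 gives the
applications to injective hulls, self-injective algebras and extensions of
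Frobenius type.
\medskip

\noindent{\bf Notation and preliminaries.} Rings are associative and
unital, $k$ is a field, and $k$ acts centrally on all bimodules over
$k$-algebras unless stated otherwise. The axiom of choice is used freely
and $|X|$ is the cardinality of a set $X$. For a $(B,A)$-bimodule $M$, the
dual $M^*=\rhom AMA$ is an $(A,B)$-bimodule with
\[
(a\varphi b)(m)=a\varphi(bm),\qquad a\in A,\ b\in B,\ \varphi\in M^*,\ m\in M .
\]
When $A$ and $B$ are division rings, $\dim$ always means right dimension.
Thus $\dim M$ is taken over $A$, while $\dim M^*$ is taken over $B$. A
\emph{subspace} of $M$ is a right $A$-subspace. The length of a semisimple
module is the number of its simple summands, possibly an infinite cardinal.
The Jacobson radical of a ring $R$ is denoted by $J$, and $\ell(X)$ is the
left annihilator of $X\subseteq R$.

\section{Dimensions of duals from invariant subspaces}
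In this section $A$ and $B$ are division rings and $M$ is a
$(B,A)$-bimodule. We begin with a condition under which invariant subspaces
of $M$ give rise to division subrings of $B$.

\begin{definition}\label{def.alg}
The bimodule $M$ is said to be \emph{algebraic} provided that, for all
$b\in B$ and $m\in M$, the subspace $\sum_{n\geq 0}b^nmA$ is finite
dimensional.
\end{definition}

The condition concerns one element of $B$ at a time. Two elements of $B$
are not required to have a common finite dimensional invariant subspace.

\begin{example}\label{ex.alg}
Let $A$ and $B$ be $k$-algebras. Then $M$ is algebraic in each of the
following cases.
\begin{enumerate}[(1)]
\item $B$ is algebraic over $k$.
\item $|k|>\dim M$.
\end{enumerate}
\end{example}
\begin{proof}
Case (1) is clear. For (2) we use the resolvent argument of Amitsur
\cite{Ami:alg}. We may assume that $b\notin k$. The family of vectors
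$(b-\alpha)^{-1}m$, $\alpha\in k$, is linearly dependent, so
\[
\sum_{i=1}^r(b-\alpha_i)^{-1}ma_i=0
\]
for some distinct $\alpha_i\in k$ and non-zero $a_i\in A$. Put
\[
p(t)=\sum_{i=1}^r a_i\prod_{l\neq i}(t-\alpha_l)=\sum_jc_jt^j\in A[t].
\]
This polynomial is non-zero, because $p(\alpha_1)\neq0$. Multiplying the
relation on the left by $\prod_l(b-\alpha_l)$ gives $\sum_jb^jmc_j=0$. If
$n$ is the degree of $p$, then $\sum_{j<n}b^jmA$ therefore contains $m$ and
is invariant under $b$.
\end{proof}

For a subspace $U\subseteq M$ write $B_U=\{b\in B\;|\;bU\subseteq U\}$.

\begin{lemma}\label{lem.stab}
If $M$ is algebraic, then $B_U$ is a division subring of $B$ for every
subspace $U$, whether finite dimensional or not.
\end{lemma}
\begin{proof}
Clearly $B_U$ is a subring. Take a non-zero $b\in B_U$ and $m\in U$. The
subspace $\sum_nb^nmA$ lies in $U$ and is finite dimensional. The element
$b$ acts on it injectively, hence bijectively. Thus $b^{-1}m\in U$.
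\end{proof}

\begin{definition}\label{def.ample}
A family $\cF$ of subspaces of $M$ is said to be \emph{ample} provided
that, for every finite set $F\subseteq B$ and every $m\in M$, there is
$U\in\cF$ such that $m\in U$ and $F\subseteq B_U$.
\end{definition}

For a finite set $\cU$ of subspaces put
\[
M_\cU=\sum_{U\in\cU}U,\qquad B_\cU=\bigcap_{U\in\cU}B_U ,
\]
with $M_\emptyset=0$ and $B_\emptyset=B$. Note that
$B_\cU M_\cU\subseteq M_\cU$. Given a finite set
$\Psi=\{\varphi_1,\ldots,\varphi_n\}\subseteq M^*$, we say that $\cU$
\emph{separates} $\Psi$ if the set
\[
K_\cU=\Big\{(c_1,\ldots,c_n)\in B_\cU^{\,n}\;\Big|\;
\sum_j\varphi_jc_j\hbox{ vanishes on }M_\cU\Big\}
\]
is zero. In that case an element of $\sum_j\varphi_jB_\cU$ is determined by
its restriction to $M_\cU$. The next lemma shows that separation can be
achieved while keeping any prescribed coefficients inside $B_\cU$.

\begin{lemma}\label{lem.sep}
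Let $M$ be algebraic and let $\cF$ be an ample family. Suppose that
$\varphi_1,\ldots,\varphi_n\in M^*$ are right linearly independent over
$B$, and let $b_1,\ldots,b_n\in B$. Then there is a finite set
$\cU\subseteq\cF$ which separates $\{\varphi_1,\ldots,\varphi_n\}$ and
satisfies $b_1,\ldots,b_n\in B_\cU$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.stab} each $B_\cU$ is a division ring. Since $M_\cU$ is
invariant under $B_\cU$, the set $K_\cU$ is a right $B_\cU$-subspace of
$B_\cU^{\,n}$. Consider the finite sets $\cU\subseteq\cF$ such that
$b_1,\ldots,b_n\in B_\cU$; the empty set is one of them. Choose one for
which $s=\dim K_\cU$ is least.

Suppose that $s>0$, and take a non-zero $c=(c_1,\ldots,c_n)\in K_\cU$. The
functional $\sum_j\varphi_jc_j$ is non-zero, so it does not vanish at some
$m\in M$. By ampleness there is $U\in\cF$ which contains $m$ and is
invariant under all the $b_j$ and all the $c_j$. Put $\cU'=\cU\cup\{U\}$.
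Then $b_1,\ldots,b_n\in B_{\cU'}$ and
\[
K_{\cU'}\subseteq K_\cU\cap B_{\cU'}^{\,n}.
\]
The inclusion is strict, since $c$ belongs to the right hand side but not
to the left hand side. Vectors of $B_{\cU'}^{\,n}$ that are linearly
independent over $B_{\cU'}$ remain so over the larger division ring
$B_\cU$. Hence the right hand side has dimension at most $s$ over
$B_{\cU'}$. It follows that $\dim K_{\cU'}<s$, contrary to the choice of
$\cU$. Thus $K_\cU=0$.
\end{proof}

Suppose that $\{e_i\}_{i\in I}$ is a basis of $M_A$ indexed by a
well-ordered set, and write $M_{<i}=\sum_{j<i}e_jA$. A subspace will be
called \emph{bounded} if it is contained in $M_{<i}$ for some $i\in I$.

\begin{theorem}\label{thm.criterion}
Let $A$ be infinite and let $M$ be a non-zero algebraic bimodule. Suppose
that, for some well-ordered basis, $M$ has an ample family $\cF$ of bounded
subspaces with $|\cF|<|A|$. Then $\dim M^*\geq|A|$.
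\end{theorem}
\begin{proof}
Assume that $M^*_B$ has a basis $\Phi$ with $|\Phi|<|A|$. Let $P$ be the
set of all pairs $p=(\Psi,\cU)$ of finite sets $\Psi\subseteq\Phi$ and
$\cU\subseteq\cF$ such that $\cU$ separates $\Psi$. As $A$ is infinite,
$|P|<|A|$. For $p\in P$ put
\[
N_p=\sum_{\varphi\in\Psi}\varphi B_\cU\subseteq M^*,
\]
and choose $i(p)\in I$ with $M_\cU\subseteq M_{<i(p)}$. By
Lemma~\ref{lem.sep},
\[
M^*=\bigcup_{p\in P}N_p . \eqno{(*)}
\]
Furthermore, two elements of $N_p$ which agree on $M_{<i(p)}$ are equal.

We define $\psi\in M^*$ by transfinite recursion on the basis. Suppose that
$\psi$ has been defined on $M_{<i}$. For each $p$ with $i(p)=i$, at most
one element of $N_p$ agrees with $\psi$ on $M_{<i}$. These elements take
fewer than $|A|$ values at $e_i$, and we choose $\psi(e_i)\in A$ different
from all of them. If $\psi$ belonged to $N_p$, then it would be one of the
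elements considered at the step $i(p)$, and so it would differ from itself
at $e_{i(p)}$. Thus $\psi$ lies in no $N_p$, which contradicts $(*)$.
\end{proof}

We can now prove the main result of the paper. Its first part is the usual
counting argument, included for completeness.

\begin{theorem}\label{thm.EK}
Let $M$ be a $(B,A)$-bimodule of infinite dimension $\kappa$.
\begin{enumerate}[(1)]
\item If $|A|<|A|^\kappa$, then $\dim M^*=|A|^\kappa$.
\item If $M$ is algebraic and $\kappa$ is uncountable, then
$\dim M^*=|A|^\kappa$, except possibly when $\kappa$ is singular and
$|A|=\kappa^{\aleph_0}=2^\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\lambda=|A|^\kappa$. Since $|M^*|=\lambda$, we always have
$\dim M^*\leq\lambda$.

(1) The division ring $B$ acts freely on $M\setminus\{0\}$, so
$|B|\leq|M|=\max(|A|,\kappa)<\lambda$. A $B$-space of infinite cardinality
$\lambda>|B|$ has dimension $\lambda$.

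(2) By (1) we may assume that $|A|=\lambda$, and in particular
$|A|\geq2^\kappa$. It is enough to find a family as in
Theorem~\ref{thm.criterion}.

Suppose first that $\kappa$ is regular. Index a basis by the ordinal
$\kappa$ and let $\cF=\{M_{<i}\;|\;i<\kappa\}$. This family consists of
$\kappa<|A|$ bounded subspaces. Given a finite set $F\subseteq B$ and
$m\in M$, choose $i_0<\kappa$ with $m\in M_{<i_0}$. Each vector has finite
support and $\kappa$ is regular, so there are
$i_0\leq i_1\leq\cdots<\kappa$ with $FM_{<i_n}\subseteq M_{<i_{n+1}}$.
Their supremum $i$ is less than $\kappa$, because $\kappa$ is regular and
uncountable. The subspace $M_{<i}$ contains $m$ and is invariant under $F$.
Hence $\cF$ is ample.

Suppose next that $\kappa^{\aleph_0}<|A|$. Index a basis by the ordinal sum
$I=\kappa+\omega_1$, which has cardinality $\kappa$. Let $\cF$ consist of
the spans of the countable subsets of this basis. Then
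$|\cF|=\kappa^{\aleph_0}<|A|$, and all members of $\cF$ are bounded since
$I$ has cofinality $\omega_1$. Given $F$ and $m$, let $I_0$ be the support
of $m$, and let $I_{n+1}$ be the union of $I_n$ with the supports of the
vectors $be_i$, where $b\in F$ and $i\in I_n$. The set $\bigcup_nI_n$ is
countable, and the corresponding basis vectors span an $F$-invariant
subspace containing $m$. Thus $\cF$ is again ample.

If neither case applies, then $\kappa$ is singular and
$|A|\leq\kappa^{\aleph_0}\leq2^\kappa\leq|A|$.
\end{proof}

Together with Example~\ref{ex.alg}, this gives the formula announced in the
introduction.

\begin{corollary}\label{cor.EK}
Let $A$ and $B$ be division algebras over $k$, and let $M$ be a
$(B,A)$-bimodule of uncountable dimension $\kappa$. Suppose that either
$|k|>2^\kappa$, or $\kappa$ is regular and $|k|>\kappa$. Then the left and
the right dimension of $M^*$ are both equal to $|A|^\kappa$.
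\end{corollary}
\begin{proof}
The left dimension is given by the Erd\H{o}s--Kaplansky theorem. The
bimodule $M$ is algebraic by Example~\ref{ex.alg}(2). The exception in
Theorem~\ref{thm.EK}(2) does not arise, since either $\kappa$ is regular or
$|A|\geq|k|>2^\kappa$.
\end{proof}

Once the formula holds for $M$, the dimensions of all further duals are
determined.

\begin{corollary}\label{cor.iterate}
Suppose that $\kappa=\dim M$ is infinite and that
$\dim M^*=\lambda=|A|^\kappa$. Then
\[
\dim M^{**}=2^\lambda,\qquad \dim M^{***}=2^{2^\lambda},\qquad\ldots
\]
\end{corollary}
\begin{proof}
Both $|A|$ and $|B|$ are at most $|M|\leq\lambda$. So for any cardinal
$\mu\geq\lambda$ we have $|A|^\mu=|B|^\mu=2^\mu>\max(|A|,|B|)$. Now apply
Theorem~\ref{thm.EK}(1) successively to $M^*,M^{**},\ldots$
\end{proof}

\section{Radicals of self-injective algebras}
We now apply Theorem~\ref{thm.EK} to the bimodule $J/J^2$ of a semilocal
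$k$-algebra $R$. Write $\bar R=R/J$, and let $\kappa(R)$ be the length of
$J/J^2$ as a right module. The division algebras $e\bar Re$, where $e$ is a
primitive idempotent of $\bar R$, are called the \emph{residue division
algebras} of $R$.

\begin{remark}\label{rem.corner}
Suppose that $\kappa=\kappa(R)$ is infinite and put $V=J/J^2$. Write
$1\in\bar R$ as a sum of orthogonal primitive idempotents. There are
finitely many of them, so for two of them, say $e$ and $f$ (possibly
equal), the bimodule $M=eVf$ over $B=e\bar Re$ and $A=f\bar Rf$ has
dimension $\kappa$. Moreover,
\[
f\,\rhom{\bar R}{V}{\bar R}\,e\;\cong\;\rhom{\bar R}{eV}{f\bar R}\;\cong\;M^*
\]
as right $B$-spaces. Hence the right $\bar R$-module
$\rhom{\bar R}{V}{\bar R}$ has length at least $\dim M^*$. If
$|k|>\kappa$, or if $\bar R$ is algebraic over $k$, then $M$ is algebraic
by Example~\ref{ex.alg}.
\end{remark}

The link between dual bimodules and injective hulls goes back to Rosenberg
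and Zelinsky \cite{RosZel:fin}. It yields the following lower bound.

\begin{theorem}\label{thm.hull}
Let $R$ be a semilocal $k$-algebra with $\kappa=\kappa(R)$ uncountable, and
let $E$ be the injective hull of the right module $\bar R$. Suppose that
either $|k|>2^\kappa$, or $\kappa$ is regular and $|k|>\kappa$. Then
$\soc(E/\soc\,E)$ has length at least $|k|^\kappa$.
\end{theorem}
\begin{proof}
Since $R$ is semilocal, $\soc\,E\cong\bar R$ is the annihilator of $J$ in
$E$. Likewise $\soc(E/\soc\,E)=E_2/\soc\,E$, where $E_2$ is the annihilator
of $J^2$ in $E$. Sending $x\in E_2$ to the map $j\mapsto xj$ defines a
homomorphism of right modules
\[
E_2\to\rhom{R}{J/J^2}{\soc\,E}.
\]
Its kernel is $\soc\,E$, and it is surjective because $E$ is injective. The
assertion now follows from Remark~\ref{rem.corner} and
Corollary~\ref{cor.EK}.
\end{proof}

Recall that $R$ is \emph{right pseudo-Frobenius} if it is semiperfect and
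right self-injective, and its right socle is essential. This property is
Morita invariant. Every left perfect, right self-injective ring is right
pseudo-Frobenius, since over a left perfect ring every right module has
essential socle. We use two standard results, which can be found in
\cite{NicYou:qua}.
\begin{itemize}
\item (Utumi) The radical of a right self-injective ring consists of the
elements whose right annihilator is an essential right ideal.
\item (Osofsky \cite{Oso:gen}) A left perfect ring in which $J/J^2$ is
finitely generated as a right module is right artinian.
\end{itemize}
For an $R$-bimodule $V$ we write $V^\vee=\rhom RVR$. The following lemma is
classical in substance (cf.\ \cite{Oso:gen,AraNic:loo,Iov:sem}). We give
the proof in the form needed here.

\begin{lemma}\label{lem.PF}
Let $R$ be a basic right pseudo-Frobenius ring.
\begin{enumerate}[(1)]
\item There is an automorphism $\nu$ of $\bar R$ such that, for every
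$\bar R$-bimodule $V$, the bimodule $V^\vee$ is isomorphic to
$\rhom{\bar R}{V}{\bar R}$ with its left action twisted by $\nu$.
\item The bimodule $(J/J^2)^{\vee\vee}$ is a quotient of $J/J^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\ell(J)$ be the right socle. It is essential and lies in every
essential right ideal, so Utumi's result gives $\ell(S)=J$.

(1) Write $R=e_1R\oplus\cdots\oplus e_nR$ with pairwise non-isomorphic
indecomposable summands. Each summand is injective and has essential socle,
so it is the injective hull of a simple module. These $n$ simple modules
are pairwise non-isomorphic. Hence they are all the simple right modules,
and $S\cong\bar R$ as right modules. By self-injectivity every endomorphism
of $S_R$ is a left multiplication. Since $\ell(S)=J$, left multiplication
is an isomorphism from $\bar R$ to $\mathrm{End}_{-R}(S)\cong\bar R$. Thus
$S$ is the bimodule $\bar R$ with the left action twisted by an
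automorphism $\nu$. Every right module map from $V$ to $R$ takes values in
$S$, and the assertion follows.

(2) For ideals $I'\subseteq I$ of $R$, self-injectivity shows that left
multiplication induces an isomorphism of bimodules
$\ell(I')/\ell(I)\cong(I/I')^\vee$. With $S_2=\ell(J^2)$ we obtain
\[
(J/J^2)^\vee\cong S_2/S,\qquad
(J/J^2)^{\vee\vee}\cong\ell(S)/\ell(S_2)=J/\ell(S_2).
\]
By (1), $J$ annihilates $(J/J^2)^\vee$ on the left, i.e.,
$JS_2\subseteq S$. Therefore $J^2S_2\subseteq JS=0$, so that
$J^2\subseteq\ell(S_2)$.
\end{proof}

\begin{theorem}\label{thm.PF}
Let $R$ be a right pseudo-Frobenius $k$-algebra, and suppose that
$\kappa=\kappa(R)$ is uncountable. Assume that $|k|>\kappa$, or that
$\bar R$ is algebraic over $k$. Then
\begin{enumerate}[(1)]
\item $\kappa$ is a singular cardinal and $\kappa^{\aleph_0}=2^\kappa$;
\item some residue division algebra of $R$ has cardinality exactly
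$2^\kappa$. In particular, $|k|\leq2^\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Passing to the basic algebra of $R$ changes neither the residue division
algebras nor the infinite cardinal $\kappa$, and it preserves the
hypotheses. So let $R$ be basic. Then $\bar R$ is a finite product of
division algebras. The algebraic $(B,A)$-bimodule $M$ of
Remark~\ref{rem.corner} is therefore a direct summand of $J/J^2$ as an
$\bar R$-bimodule.

Suppose that $\dim M^*=|A|^\kappa$. Corollary~\ref{cor.iterate} then gives
$\dim M^{**}>\kappa$. By Lemma~\ref{lem.PF}(1), the bimodule $M^{\vee\vee}$
is obtained from $M^{**}$ by twisting the two actions by automorphisms of
$\bar R$. Twisting does not affect lengths, so $M^{\vee\vee}$ has right
length greater than $\kappa$. On the other hand, $M^{\vee\vee}$ is a direct
summand of $(J/J^2)^{\vee\vee}$, whose right length is at most $\kappa$ by
Lemma~\ref{lem.PF}(2). This is a contradiction.

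Hence $M$ falls under the exception in Theorem~\ref{thm.EK}(2), i.e.,
$\kappa$ is singular and $|A|=\kappa^{\aleph_0}=2^\kappa$.
\end{proof}

No chain condition is assumed in Theorem~\ref{thm.PF}. For perfect algebras
it has the following consequence.

\begin{corollary}\label{cor.Faith}
Let $R$ be a left perfect, right self-injective $k$-algebra and put
$\kappa=\kappa(R)$. If $|k|>2^\kappa$, then the following statements are
equivalent.
\begin{enumerate}[(a)]
\item $R$ is quasi-Frobenius.
\item $\kappa\neq\aleph_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
A quasi-Frobenius ring is artinian, so (a) implies that $\kappa$ is finite.
Conversely, assume (b). By Theorem~\ref{thm.PF}(2), $\kappa$ is not
uncountable, hence it is finite. Osofsky's result shows that $R$ is right
artinian. Being right self-injective, it is quasi-Frobenius.
\end{proof}

Finally we return to Frobenius extensions. An extension of division rings
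$A\subseteq B$ is Frobenius if $B_A$ is finite dimensional and $B\cong B^*$
as $(A,B)$-bimodules. Over large fields the second condition alone, even in
a much weaker form, rules out all uncountable dimensions.

\begin{corollary}\label{cor.ext}
Let $A\subseteq B$ be division algebras over $k$, let $\kappa=\dim B_A$,
and suppose that $|k|>2^\kappa$. If the right $B$-space $\rhom ABA$ has
dimension less than $|k|$, in particular if it is isomorphic to $B$, then
$\kappa\leq\aleph_0$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor.EK} to the $(B,A)$-bimodule $B$. If $\kappa$ were
uncountable, its dual would have dimension $|A|^\kappa\geq|k|$.
\end{proof}

\begin{remark}\label{rem.summary}
Let $R$ be a left perfect, right self-injective $k$-algebra which is not
quasi-Frobenius. Then $\kappa=\kappa(R)$ is infinite, and the results of
this section can be displayed as follows.
\[
\begin{array}{lcl}
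|k|>2^\kappa &\Longrightarrow& \kappa=\aleph_0,\\[4pt]
|k|>\kappa,\hbox{ or }\bar R\hbox{ algebraic over }k &\Longrightarrow&
\kappa=\aleph_0,\hbox{ or }\kappa\hbox{ is singular and }
\kappa^{\aleph_0}=2^\kappa .
\end{array}
\]
Three cases are not covered. The first is $\kappa=\aleph_0$. Here
Theorem~\ref{thm.criterion} still applies if there is an ample family of
fewer than $|A|$ finite dimensional subspaces, but we do not know that such
a family exists. The second is the singular exception in
Theorem~\ref{thm.EK}(2), in which our ample family has exactly $|A|$
members and the diagonal argument stops. The third is that of bimodules
which are not algebraic, for which the proof of Lemma~\ref{lem.stab} breaks
down. We make no claim about the truth of Faith's conjecture in these
cases.
\end{remark}

\end{document}
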